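\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathds 1}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ketbra}[2]{\vert #1\rangle\!\langle #2\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sobolev Regularization of Bosonic Dynamics\\ from a Single Moment Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

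\begin{document}
\maketitle
\vspace*{-8ex}
\begin{abstract}
We study Lindblad operators that are polynomial in bosonic creation and annihilation operators. Costa Rico, Gondolf, and M\"obus showed that moment inequalities at two widely separated orders yield a quantum Markov semigroup with instantaneous Sobolev regularization. We remove the second order. One inequality, at any order $k>0$ and with any gain $\delta>0$, determines a unique moment-stable semigroup, which obeys the same regularization bound. Let $d$ be the degree of the jump operators, the Hamiltonian having arbitrary degree. In one mode, and in several modes when $k\geq1$, the generator is the closure of the formal Lindbladian if $k\geq d-2$ or $\delta>d-2$. If $\delta>d-2$, every state also acquires a stretched exponential moment at once. Explicit examples show that both thresholds are exact, and that below them the same Lindbladian can have a second Markov semigroup which does not regularize. For lattices with $\ell$-photon dissipation and Hamiltonians of degree less than $2\ell$, we obtain factorial photon-number tails, uniformly in the initial state and the volume.
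\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The Markovian evolution of an open quantum system is usually specified through a generator of Gorini--Kossakowski--Sudarshan--Lindblad (GKSL) form \cite{GKS,Lindblad},
\begin{equation}\label{eq:gksl}
 \cL(\rho)=-i[H,\rho]+\sum_{j=1}^J\Bigl(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Bigr).
\end{equation}
For bosonic modes, $H$ and $L_j$ are typically polynomials in $a$ and $a^\dagger$. The formula then defines $\cL$ only on a small domain, such as the space $\cT_f$ of operators with finite Fock support. It need not determine a quantum Markov semigroup (QMS), because probability can escape to infinity \cite{Davies,SHW}.

Such escape is excluded by moment inequalities. The criterion of Chebotarev and Fagnola \cite{CF} uses a reference operator that dominates $\sum_jL_j^\dagger L_j$, and takes the semigroup between jumps as given. Gondolf, M\"obus, and Rouz\'e \cite{GMR} work directly on $\cT_f$ and assume inequalities for an unbounded family of powers of $N=a^\dagger a$. Related estimates underlie the theory of energy-limited dynamics \cite{vL} and the convergence rates for Fock truncations in \cite{RR}.

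The work closest to ours is that of Costa Rico, Gondolf, and M\"obus \cite{CGM}. They consider the \emph{Sobolev regularization condition}
\begin{equation}\label{eq:intro-drift}
 \tr[\cL(\rho)(N+\1)^k]\leq-\mu\tr[\rho(N+\1)^{k+\delta}]+c
 \qquad\text{for all states }\rho\in\cT_f,
\end{equation}
and a multi-mode version of it. Let $d_*$ bound the degrees of $H$ and of the $L_j$. Their main result \cite[Thms.~3.5 and 3.12]{CGM} assumes \eqref{eq:intro-drift} together with a second moment inequality at an order $l$ with $l>k+2d_*$ and $l\geq k+\delta$. It concludes that the closure of $(\cL,\cT_f)$ generates a QMS $(T_t)_{t\geq0}$ with
\begin{equation}\label{eq:Bk}
 \tr[(N+\1)^kT_t(\rho)]\leq B_k(t)\coloneqq
 \Bigl(\frac{k}{\delta\mu t}\Bigr)^{k/\delta}+\Bigl(\frac c\mu\Bigr)^{k/(k+\delta)}
\end{equation}
for all states $\rho$ and all $t>0$. For generation alone, they need one order larger than $2d_*$. For regularization at all orders, they assume \eqref{eq:intro-drift} for an unbounded set of $k$.

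The order $l$ does not appear in \eqref{eq:Bk}, so one would like to delete it. We determine what happens if one does. Let $d$ bound the degree of the jump operators only. In one mode, \eqref{eq:intro-drift} at a single order has the following consequences.
\begin{enumerate}
\item For all $k,\delta>0$, exactly one QMS has a generator extending $(\cL,\cT_f)$ and increases the $k$th moment by at most a factor $e^{\omega t}$. It is the limit of the Fock truncations, and it satisfies \eqref{eq:Bk} (Theorems~\ref{thm:generation} and~\ref{thm:regularization}).
\item If $k\geq d-2$ or $\delta>d-2$, its generator is the closure of $(\cL,\cT_f)$. The theorem of \cite{CGM} then holds as stated, without $l$ (Theorems~\ref{thm:core} and~\ref{thm:exponential}).
\item If $\delta>d-2$, all moments become finite instantly, and so does the expectation of $\exp(\theta N^{\delta+2-d})$ for some $\theta>0$ (Theorem~\ref{thm:exponential}).
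\item For every $d\geq3$, the ranges in items 2 and 3 cannot be enlarged (Corollary~\ref{cor:sharp}). The moment bound in item 1 cannot be dropped either (Proposition~\ref{prop:nonunique}).
\end{enumerate}
For the concentrated multi-mode moments of \cite{CGM}, item 1 holds at all orders $k>0$, and items 2 and 3 hold for $k\geq1$.

We also treat lattices with $\ell$-photon dissipation, the mechanism that stabilizes cat codes \cite{ASR}. Volume-independent polynomial moments were obtained in \cite[Thm.~5.1]{CGM} for Hamiltonians of degree at most $2\ell-2$. Lemm and M\"obus \cite{LM} recently derived Lieb--Robinson bounds from such estimates. Their constants for the $k$th moment are of size $e^{O(k^2)}$ and do not sum to an exponential moment. Theorem~\ref{thm:lattice} gives factorial tails and allows degree $2\ell-1$.

Several of our tools are borrowed. The absorbing Fock cutoff, its use in a dense-range argument, and the combination of Jensen's inequality with an ODE comparison come from \cite{CGM}. Damping by a high power of the number operator comes from \cite{GMR}. The creation of exponential moments has a classical counterpart for the Boltzmann equation \cite{ACGM}. Our first counterexample is modeled on Bessel operators, for which Markov uniqueness is weaker than essential self-adjointness \cite{Eberle}. The main new step is the uniqueness proof. It compares a semigroup with its damped version inside one Stinespring dilation, and it uses no moment above the given one.

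Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} contains the general theorems. The single-mode counterexamples are in Section~\ref{sec:single}, the lattice application is in Section~\ref{sec:multi}, and Section~\ref{sec:conclusion} concludes. Two longer proofs are deferred to Appendices~\ref{appx:generation} and~\ref{appx:chain}.

\section{Preliminaries}\label{sec:prelim}
Let $\cH$ be the Fock space of $m<\infty$ modes, with basis $\{\ket n\}_{n\in\mathbb N_0^m}$, and let $\cH_f$ be the span of this basis. We write $\cT_1$ for the trace class and $\cT_f$ for the span of the $\ketbra n{n'}$. A QMS is a $C_0$-semigroup of completely positive, trace-preserving maps on $\cT_1$. Put
\[
 S=\1+\sum_{i=1}^mN_i,\qquad P_R=\1_{\{S\leq R\}},\qquad \Pi_Rx=P_RxP_R .
\]
An operator $f$ that is diagonal in the Fock basis is identified with the function $f(n)$. Inequalities between unbounded operators are meant as forms on $\cH_f$, and $\dagger$ denotes the formal adjoint of a polynomial. Constants $C$ may change from line to line. Outside Section~\ref{sec:multi}, they may depend on $m$.

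\begin{assum}[Polynomial generator]\label{as:poly}
The operator $\cL:\cT_f\to\cT_f$ has the form \eqref{eq:gksl}, where $H=H^\dagger$ and $L_1,\dots,L_J$ are polynomials in the $a_i,a_i^\dagger$.
\end{assum}
This is assumed throughout. We fix two integers $D,d\geq1$. The first satisfies $\deg H\leq D$ and $2\deg L_j\leq D$, and appears only in auxiliary results. The second bounds the degrees of the \emph{non-diagonal} monomials in the normally ordered $L_j$. Thus $d$ ignores the Hamiltonian and all dephasing terms. We write $\cL[L]$ for \eqref{eq:gksl} with $H=0$ and one jump $L$.

With $G=-iH-\frac12\sum_jL_j^\dagger L_j$, the formal dual of $\cL$ is
\[
 \cL^*(X)=G^\dagger X+XG+\sum_jL_j^\dagger XL_j .
\]
It is defined entrywise for every matrix $X$. Indeed, the $(n,n')$ entry of a polynomial of degree $p$ vanishes for $|n-n'|_1>p$, and is otherwise $O(S(n)^{p/2})$. We will use that a Hermitian band matrix is bounded above by the diagonal matrix of its absolute row sums.

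\begin{defi}[Weights]
A \emph{weight} is a diagonal operator $M\geq\1$ with $M\geq C^{-1}S^\kappa$ for some $C,\kappa>0$. It has \emph{order} $k>0$ if $C^{-1}S^k\leq M\leq CS^k$. A weight of order $k$ is \emph{regular} if $|M(n)-M(n')|\leq CS(n)^{k-1}$ whenever $|n-n'|_1=1$. We let $\cW_M=M^{-1/2}\cT_1M^{-1/2}$, with norm $\|M^{1/2}xM^{1/2}\|_1$.
\end{defi}

The concentrated Sobolev space $W_v^{k,1}$ of \cite{CGM} is $\cW_M$ for
\[
 M=M_{v,k}=\sum_i\alpha_{v,i}(N_i+\1)^k,\qquad \alpha_{v,i}>0,\quad\sum_i\alpha_{v,i}=1,
\]
and $W_{\max}^{k,1}$ carries the maximum of these norms over the centers $v$. The weight $M_{v,k}$ has order $k$. It is regular if $m=1$ or $k\geq1$.

\begin{assum}[Stability]\label{as:stab}
For one weight $M$ and some $\omega\geq0$, we have $\cL^*(M)\leq\omega M$.
\end{assum}
\begin{assum}[Regularization]\label{as:reg}
For one weight $M$ of order $k>0$ and some $\mu,\delta>0$, $c\geq0$, we have $\cL^*(M)\leq-\mu M^{1+\delta/k}+c$.
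\end{assum}
Assumption~\ref{as:reg} implies Assumption~\ref{as:stab} with $\omega=c$. For $M=(N+\1)^k$ it is \eqref{eq:intro-drift}. The multi-mode condition of \cite{CGM} reads
\begin{equation}\label{eq:concentrated}
 \cL^*(M_{v,k})\leq-\mu M_{v,k+\delta}+c .
\end{equation}
It implies Assumption~\ref{as:reg} with the same constants, since $M_{v,k+\delta}\geq M_{v,k}^{1+\delta/k}$ by convexity.

\begin{defi}[Realizations]
A \emph{realization} of $\cL$ is a QMS $(T_t)_{t\geq0}$ whose generator extends $(\cL,\cT_f)$. It is \emph{$M$-stable} if, for some $\omega'\geq0$,
\[
 \tr[MT_t(\rho)]\leq e^{\omega't}\tr[M\rho]\qquad\text{for all }t\geq0\text{ and all states }\rho .
\]
\end{defi}
A semigroup generator has no proper extension that is again a generator. Hence, given a realization, the closure of $(\cL,\cT_f)$ generates a $C_0$-semigroup exactly when $\cT_f$ is a core for that realization. In this case there is no other realization.

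We need two standard facts. First, for $0\leq z\in\cT_1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gentle}
 \|z-\Pi_Rz\|_1\leq2\bigl(\tr[z]\,\tr[(\1-P_R)z]\bigr)^{1/2}.
\end{equation}
Since $z\mapsto\tr[Mz]$ is lower semicontinuous on positive operators, the sets $\{z\geq0:\tr[Mz]\leq C\}$ are therefore compact in $\cT_1$. Second, if a positive map $\Phi$ on $\cT_1$ and diagonal operators $M,M'\geq\1$ satisfy $\tr[M'\Phi(\rho)]\leq b\tr[M\rho]$ on states, then
\begin{equation}\label{eq:RD}
 \|\Phi\|_{\cW_M\to\cW_{M'}}\leq b .
\end{equation}
This is the Russo--Dye identity $\|\Psi^*\|=\|\Psi^*(\1)\|$ \cite[Cor.~2.9]{Paulsen} for the positive map $\Psi(y)=M'^{1/2}\Phi(M^{-1/2}yM^{-1/2})M'^{1/2}$.

Finally, we recall the cutoff of \cite[App.~D]{CGM} and add a damping term. For a diagonal $U\geq0$, put
\[
 \cL^U=\cL-\{U,\cdot\},\qquad \cL^U_R=\Pi_R\cL^U\Pi_R,\qquad T^R_t=e^{t\cL^0_R}\,\Pi_R .
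\]
On the finite-dimensional space $\Pi_R\cT_1$, the operator $\cL_R^U$ generates a completely positive semigroup. Let $f$ be real and diagonal with $f(n)\geq0$ for $S(n)>R$, and let $\rho=\Pi_R\rho\geq0$. Then
\begin{equation}\label{eq:cutoff}
 \tr[f\,\cL_R^U(\rho)]\leq\tr[(\cL^*(f)-2Uf)\rho],
\end{equation}
because the difference of the two sides is $\sum_j\tr[(\1-P_R)fL_j\rho L_j^\dagger]\geq0$. Taking $f=\1$ shows that the cutoff semigroups are contractive.

\section{Sobolev regularizing QMS from one order}\label{sec:main}
We first construct and characterize the semigroup. We then prove the regularization bound, and finally turn to cores and higher moments.

\subsection{Generation theory}
\begin{thm}[Generation from one inequality]\label{thm:generation}
Under Assumption~\ref{as:stab}, $\cL$ has exactly one $M$-stable realization $(T_t)_{t\geq0}$. It has the following properties.
\begin{enumerate}
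\item[(i)] $T_t^Rx\to T_tx$ as $R\to\infty$, for every $x\in\cT_1$ and locally uniformly in $t$. In particular, $T_t$ does not depend on $M$.
\item[(ii)] $(T_t)_{t\geq0}$ restricts to a $C_0$-semigroup on $\cW_M$, with $\|T_t\|_{\cW_M\to\cW_M}\leq e^{\omega t}$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{appx:generation}.
\end{proof}
From now on, $T_t$ denotes this realization. The following lemma is used both for uniqueness and for the core property. It adapts the dense-range argument of \cite[App.~D]{CGM}.

\begin{lem}[Approximate resolvents]\label{lem:range}
Let $U\geq0$ and $W\geq C^{-1}S^{D+1}$ be diagonal, and suppose $\cL^*(W)\leq2UW+C$. Let $\lambda>0$ and $0\leq\xi\in\cT_f$, and put $x_R=(\lambda-\cL_R^U)^{-1}\xi$ for large $R$. Then $0\leq x_R\in\cT_f$ and $\|(\lambda-\cL^U)x_R-\xi\|_1\to0$. In particular, $(\lambda-\cL^U)\cT_f$ is dense in $\cT_1$.
\end{lem}
\begin{proof}
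The cutoff semigroup is positive and contractive, so $x_R\geq0$ and $\lambda\tr x_R\leq\tr\xi$. By \eqref{eq:cutoff}, $\lambda\tr[Wx_R]\leq\tr[W\xi]+C\tr x_R$. Thus $S^{(D+1)/2}x_R^{1/2}$ is bounded in Hilbert--Schmidt norm. For a polynomial $A$ of degree at most $D$, the operator $AS^{-(D+1)/2}$ is compact. Hence $\|Ax_R^{1/2}\|_2$ is bounded and $\|(\1-P_R)Ax_R^{1/2}\|_2\to0$.

Now $\xi-(\lambda-\cL^U)x_R=(\mathrm{id}-\Pi_R)\cL x_R$, and $\cL x_R$ is a finite sum of terms $Ax_RA'^\dagger$ with such polynomials $A,A'$. For each term,
\[
 \|(\mathrm{id}-\Pi_R)(Ax_RA'^\dagger)\|_1\leq
 \|(\1-P_R)Ax_R^{1/2}\|_2\|A'x_R^{1/2}\|_2+\|Ax_R^{1/2}\|_2\|(\1-P_R)A'x_R^{1/2}\|_2\to0 .
\]
Density follows because the positive elements span $\cT_f$.
\end{proof}

\subsection{Regularization theory}
Since $T_t$ is a limit of finite-dimensional dynamics, moment inequalities can be integrated before the limit is taken. No differentiability of the moments of $T_t(\rho)$ is needed.

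\begin{lem}[Comparison, cf.~{\cite[Lem.~3.1]{CGM}}]\label{lem:ode}
Let Assumption~\ref{as:stab} hold, and let $W\geq\1$ be diagonal. For $\nu>0$, $b\geq0$, and $q>1$, put $\zeta(t)=(\nu(q-1)t)^{-1/(q-1)}+(b/\nu)^{1/q}$. Then, for all states $\rho$ and all $t>0$:
\begin{enumerate}
\item[(a)] If $\cL^*(W)\leq-\nu W^q+b$, then $\tr[WT_t(\rho)]\leq\zeta(t)$.
\item[(b)] If $\cL^*(W)\leq-\nu W(\log W)^q+b$, then $\tr[WT_t(\rho)]\leq e^{\zeta(t)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi(u)=u^q$ in case (a) and $\phi(u)=u(\log_+u)^q$ in case (b). Both are convex with $\phi(0)=0$, so Jensen's inequality applies to subnormalized states. By \eqref{eq:cutoff}, the function $y(t)=\tr[WT_t^R(\rho)]$ satisfies $y'\leq-\nu\phi(y)+b$. Put $Y=y$ in case (a) and $Y=\log_+y$ in case (b). Then $Y'\leq-\nu Y^q+b$ wherever $Y>0$.

Superadditivity of $u^q$ gives $\zeta'\geq-\nu\zeta^q+b$. Thus $Y-\zeta$ decreases wherever it is positive. It is negative near $t=0$, so $Y\leq\zeta$. Let $R\to\infty$ and use Theorem~\ref{thm:generation}(i) with lower semicontinuity.
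\end{proof}

\begin{thm}[Regularization from one order]\label{thm:regularization}
Under Assumption~\ref{as:reg}, the unique $M$-stable realization satisfies
\[
 \|T_t\|_{1\to\cW_M}\leq B_k(t),\qquad t>0,
\]
with $B_k$ as in \eqref{eq:Bk}. In particular, \eqref{eq:concentrated} at one center and one order $k>0$ gives $\|T_t\|_{1\to W_v^{k,1}}\leq B_k(t)$. If \eqref{eq:concentrated} holds at all centers with the same constants, then $\|T_t\|_{1\to W_{\max}^{k,1}}\leq B_k(t)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:ode}(a) with $W=M$ and $q=1+\delta/k$, and then \eqref{eq:RD}. By Theorem~\ref{thm:generation}(i), all centers give the same semigroup.
\end{proof}
The bound depends only on $k,\delta,\mu,c$. It is therefore uniform in the volume whenever these constants are.

\subsection{Cores and higher moments}
Higher moments are convex functions of $M$, and convexity produces a diffusive error term. The next lemma bounds this term using $d$ alone. The Hamiltonian drops out because a one-sided bound on $\cL^*(M)$ controls its off-diagonal entries by its diagonal ones.

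\begin{lem}[Chain rule]\label{lem:chain}
Let $M$ be a regular weight of order $k$, and let $\cL^*(M)\leq\Phi\leq\omega M$ with $\Phi$ diagonal. Then $|\cL^*(M)_{nn}|\leq CS(n)^{k+d-1}$. Moreover, for every nondecreasing $F\in C^2([1,\infty))$,
\[
 \cL^*(F(M))\leq F'(M)\Phi+CF_2S^{2k+d-2}.
\]
Here $C$ is independent of $F$, and $F_2(n)$ is the maximum of $|F''|$ on the smallest interval containing all $M(n')$ with $|n'-n|_1\leq D$.
\end{lem}
\begin{proof}
See Appendix~\ref{appx:chain}.
\end{proof}

\begin{thm}[Core property]\label{thm:core}
Let Assumption~\ref{as:stab} hold with a regular weight of order $k\geq d-2$. Then the closure of $(\cL,\cT_f)$ generates $(T_t)_{t\geq0}$.
\end{thm}
\begin{proof}
Choose $p$ with $pk\geq D+1$. By Lemma~\ref{lem:chain} and $S^{d-2}\leq CM$, there is $b>0$ with
\[
 \cL^*(M^p)\leq p\omega M^p+CM^pS^{d-2}\leq bM^{p+1}.
\]
For any $R_0$, Lemma~\ref{lem:range} therefore applies with $W=M^p$ and $U=bM(\1-P_{R_0})$. Fix $\lambda>\omega$ and $0\leq\xi\in\cT_f$, and let $x_R$ be as in that lemma. From \eqref{eq:cutoff} with $f=M$,
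\[
 (\lambda-\omega)\tr[Mx_R]+2\tr[UMx_R]\leq\tr[M\xi].
\]
Since $U^2=bUM$, both $\|M^{1/2}x_R^{1/2}\|_2$ and $\|Ux_R^{1/2}\|_2$ are bounded uniformly in $R$ and $R_0$.

Let $X$ be a bounded operator annihilating $(\lambda-\cL)\cT_f$. We may take $X=X^\dagger$, since $\cL$ preserves adjoints. Lemma~\ref{lem:range} gives $\tr[X\xi]=\lim_R\tr[X\{U,x_R\}]$, and
\[
 |\tr[X\{U,x_R\}]|\leq2\|M^{1/2}x_R^{1/2}\|_2\,\|M^{-1/2}X(\1-P_{R_0})\|_\infty\,\|Ux_R^{1/2}\|_2 .
\]
The middle factor tends to zero as $R_0\to\infty$, because $M^{-1/2}X$ is compact. Hence $\tr[X\xi]=0$ for all such $\xi$, and $X=0$. So $(\lambda-\cL)\cT_f$ is dense, which means that $\cT_f$ is a core.
\end{proof}

\begin{thm}[Exponential regularization]\label{thm:exponential}
Let Assumption~\ref{as:reg} hold with a regular weight, and suppose $\gamma\coloneqq\delta+2-d>0$. Then the closure of $(\cL,\cT_f)$ generates $(T_t)_{t\geq0}$. Moreover, there are $\theta,C>0$ such that
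\begin{equation}\label{eq:exp}
 \tr\bigl[e^{\theta S^\gamma}T_t(\rho)\bigr]\leq\exp\bigl(C(1+t^{-\gamma/\delta})\bigr)
\end{equation}
for all states $\rho$ and all $t>0$. For every $s>0$, we have $\|T_t\|_{1\to\cW_{S^s}}\leq C_s(1+t^{-s/\delta})$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:chain} with $\Phi=c-\mu M^{1+\delta/k}$. Its diagonal bound forces $\delta\leq d-1$, so $\gamma\leq1$. Let $F(u)=\exp(\vartheta u^{\gamma/k})$ with $0<\vartheta\leq1$. On the interval defining $F_2(n)$, the function $u^{\gamma/k}$ varies by at most $CS(n)^{\gamma-1}\leq C$. Hence $F_2\leq CF'(M)(\vartheta S^\gamma+1)S^{-k}$, and
\[
 \cL^*(F(M))\leq F'(M)\bigl(c-\mu M^{1+\delta/k}+C\vartheta S^{k+\delta}+CS^{k+\delta-\gamma}\bigr),
\]
with $C$ independent of $\vartheta$. For small $\vartheta$, the bracket is at most $-\frac\mu2M^{1+\delta/k}$ for all but finitely many $n$. Also, $F'(u)u^{1+\delta/k}$ is a constant multiple of $F(u)(\log F(u))^{1+\delta/\gamma}$.

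Thus $W=F(M)$ satisfies the hypothesis of Lemma~\ref{lem:ode}(b) with $q=1+\delta/\gamma$, which proves \eqref{eq:exp}. It also satisfies the hypothesis of Lemma~\ref{lem:range} with $U=0$, which proves the core property. Finally, Markov's inequality shows that $\tr[e^Y\sigma]\leq e^\zeta$ implies $\tr[Y^p\sigma]\leq C_p(1+\zeta)^p$, for states $\sigma$ and diagonal $Y\geq0$. Take $Y=\theta S^\gamma$ and $p=s/\gamma$, and use \eqref{eq:RD}.
\end{proof}

\begin{rmk}
For $d\geq2$ and $0<b<1$, the operator $\cL[a^d]+b\cL[(a^\dagger)^d]$ satisfies \eqref{eq:intro-drift} with $k=1$ and $\delta=d-1$. It has a stationary state proportional to $b^{N/d}$. So for $\delta=d-1$, the exponent $\gamma=1$ is optimal and $\theta$ cannot be taken arbitrarily large.
\end{rmk}

\section{Single-mode counterexamples}\label{sec:single}
Both examples are built from $B=N-a^2$. For real $z$, choose a parity class of $\mathbb N_0$ that does not contain $z$. On this class, the equation $(B-z)\varphi=0$ has a nowhere vanishing solution, given by
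\begin{equation}\label{eq:dark}
 \varphi_{n+2}=\frac{n-z}{\sqrt{(n+1)(n+2)}}\,\varphi_n,\qquad\text{so that}\qquad|\varphi_n|^2\asymp n^{-z-3/2}.
\end{equation}
The asymptotics follow from $|\varphi_{n+2}/\varphi_n|^2=1-(2z+3)/n+O(n^{-2})$. For $z>-1/2$, we take $\varphi$ real with $\|\varphi\|=1$.

\subsection{Sharpness of the thresholds}
\begin{prop}\label{prop:threshold}
Let $d\geq3$ and $k_*>0$. Put $z=k_*+d-\frac52$, $L=a^{d-2}(B-z)$, and $\cL=\cL[L]$.
\begin{enumerate}
\item[(a)] For every $0<k<k_*$, condition \eqref{eq:intro-drift} holds with $\delta=d-2$.
\item[(b)] $(T_t)_{t\geq0}$ has a stationary state whose moment of order $k_*+d-2$ is infinite.
\item[(c)] If $k_*<d-2$, the closure of $(\cL,\cT_f)$ does not generate a $C_0$-semigroup.
\end{enumerate}
\end{prop}
\begin{proof}
(a) For $n\geq d-2$, let $\pi_n=n!/(n-d+2)!$. Then $(L\psi)_{n-d+2}=x_n-y_n$, where
\[
 x_n=\sqrt{\pi_n}\,(n-z)\psi_n,\qquad y_n=\sqrt{\pi_n(n+1)(n+2)}\,\psi_{n+2}.
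\]
Let $f(n)=(n+1)^k$, and put $p_n=f(n)-f(n-d+2)\geq0$ and $q_n=f(n+2)-f(n-d+2)\geq0$. For $\psi\in\cH_f$,
\begin{align*}
 \ip\psi{\cL^*(f)\psi}&=-\sum_n\re\,\overline{(x_n-y_n)}\,(p_nx_n-q_ny_n)\\
 &=-\sum_n\frac{p_n+q_n}2|x_n-y_n|^2+\sum_n\frac{f(n+2)-f(n)}2\bigl(|x_n|^2-|y_n|^2\bigr).
\end{align*}
Drop the first sum. The second is a diagonal form, whose coefficient at $n\geq d$ is
\[
 \frac{\pi_n}2\Bigl[(n-z)^2\bigl(f(n+2)-f(n)\bigr)-(n-d+2)(n-d+1)\bigl(f(n)-f(n-2)\bigr)\Bigr].
\]
By Taylor expansion, this equals $-2k(k_*-k)n^{k+d-2}+O(n^{k+d-3})$.

(b) The vector \eqref{eq:dark} satisfies $|\varphi_n|^2\asymp n^{1-d-k_*}$, so its moment of order $k_*+d-2$ is infinite. To see that it is stationary, let $\psi\in\cH_f$ be a unit vector and put $G_R=-\frac12P_RL^\dagger LP_R$. For large $R$, the Dyson expansion gives $T_t^R(\ketbra\psi\psi)\geq e^{tG_R}\ketbra\psi\psi e^{tG_R}$. Since $e^{tG_R}\geq\1+tG_R$, we obtain
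\[
 \ip\psi{T_t(\ketbra\psi\psi)\psi}\geq\bigl(1-\tfrac t2\|L\psi\|^2\bigr)_+^2 .
\]
Let $\chi_r(n)=\min\{1,(2-n/r)_+\}$. For $\varphi$ we have $x_n=y_n$, and so
\[
 \|L\chi_r\varphi\|^2\leq Cr^{-2}\sum_{r-2\leq n\leq2r}n^d|\varphi_n|^2=O(r^{-k_*}).
\]
Taking $\psi=\chi_r\varphi/\|\chi_r\varphi\|$ and $r\to\infty$ gives $\ip\varphi{T_t(\ketbra\varphi\varphi)\varphi}=1$.

(c) On the levels $n\geq d-2$ of the chosen parity, $L^\dagger L$ is a Jacobi matrix. Its off-diagonal entries are $-b_n$, where $b_n=\pi_n(n-z)\sqrt{(n+1)(n+2)}\neq0$ and $|b_n|\asymp n^d$. At spectral parameter zero, its recurrence has the two independent solutions
\[
 \varphi_n\qquad\text{and}\qquad\varphi_n\sum_{j<n}(b_j\varphi_j\varphi_{j+2})^{-1}=O(n^{k_*}|\varphi_n|),
\]
where $j$ runs over the same levels. Both are square summable, because $k_*<d-2$. By Weyl's alternative \cite[Sec.~2.6]{Teschl}, all solutions at all spectral parameters are then square summable. Hence, for every $\lambda_0>0$, there is a unit vector $\eta_0\in\cH$ with $G\eta_0=\lambda_0\eta_0$ entrywise, where $G=-\frac12L^\dagger L$.

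We use $\eta_0$ to build an observable that violates dissipativity. Fix $\Lambda\geq2$, and put $\lambda_j=2\Lambda^{2j}$ for $j\geq1$. Equip the domain of the closure $\overline L$ with the squared norm $\lambda_j\|\psi\|^2+\frac12\|\overline L\psi\|^2$. Let $\eta_j$ be the Riesz representative of $\psi\mapsto\ip{\overline L\psi}{\eta_{j-1}}$. Then
\[
 G\eta_j+L^\dagger\eta_{j-1}=\lambda_j\eta_j\quad\text{entrywise},\qquad
 \|\eta_j\|\leq(2/\lambda_j)^{1/2}\|\eta_{j-1}\|\leq\Lambda^{-j(j+1)/2}.
\]
The vectors $e_j=(L^\dagger)^j\ket0$ satisfy $\|e_j\|+\|Ge_j\|\leq(j+2)^{C(j+1)}$. Thus both series
\[
 X=\sum_{j\geq0}\ketbra{\eta_j}{e_j},\qquad
 Y=\sum_{j\geq0}\bigl(\lambda_j\ketbra{\eta_j}{e_j}+\ketbra{\eta_j}{Ge_j}\bigr)
\]
converge in norm, and $\cL^*(X)=Y$ entrywise. Choose $\Lambda$, independently of $\lambda_0$, so that $\|X-\ketbra{\eta_0}{0}\|\leq\frac14$. Then $\|X\|\geq\frac34$ and $\|\lambda_0X-Y\|\leq\lambda_0/4+C$, with $C$ independent of $\lambda_0$.

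If $\cT_f$ were a core for $T_t$, the adjoint generator would map $X$ to $Y$. Contractivity would then give $\lambda_0\|X\|\leq\|\lambda_0X-Y\|$. This fails for large $\lambda_0$.
\end{proof}

\begin{cor}[Exact ranges]\label{cor:sharp}
Fix $d\geq3$ and $k,\delta>0$. Consider all single-mode operators \eqref{eq:gksl} that have jumps of degree at most $d$ and satisfy \eqref{eq:intro-drift} for some $\mu>0$, $c\geq0$.
\begin{enumerate}
\item[(i)] Their closures all generate QMSs if and only if $k\geq d-2$ or $\delta>d-2$.
\item[(ii)] Their stable realizations all regularize at every order if and only if $\delta>d-2$.
\end{enumerate}
\end{cor}
\begin{proof}
Sufficiency follows from Theorems~\ref{thm:core} and~\ref{thm:exponential}. For necessity, note that \eqref{eq:intro-drift} with gain $d-2$ implies \eqref{eq:intro-drift} with every smaller gain. Apply Proposition~\ref{prop:threshold}, with $k<k_*<d-2$ for (i) and any $k_*>k$ for (ii).
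\end{proof}

\subsection{A realization that does not regularize}
Even when $\cT_f$ is not a core, complete positivity and trace preservation might be expected to single out $T_t$. They do not.

\begin{prop}\label{prop:nonunique}
Let $L=a^4B(B-9)(B-11)$. Then $\cL[L]$ satisfies \eqref{eq:intro-drift} with $k=1$ and $\delta=4$. It nevertheless has a realization with a stationary state of infinite mean photon number.
\end{prop}
\begin{proof}
\emph{The moment inequality.} Write $K=a^2$ and $|w|_N^2=\ip w{Nw}$. We have $BK=K(B-2)$ and $K^\dagger K=N^2-N$. The latter gives, for real $z$ and $w\in\cH_f$,
\begin{equation}\label{eq:Ez}
 2\re\ip{(B-z)w}{Kw}=-\|(B-z)w\|^2+(1-2z)|w|_N^2+z^2\|w\|^2 .
\end{equation}
If $w$ is a fixed polynomial applied to $\psi$, splitting off finitely many levels gives
\begin{equation}\label{eq:absorb}
 \|w\|^2\leq\varepsilon|w|_N^2+C_\varepsilon\|\psi\|^2\qquad\text{for every }\varepsilon>0 .
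\end{equation}

The commutation relation shows that $L=Q(B)K^2$ with $Q(u)=(u+4)(u-5)(u-7)$. Since $N=B+K$, it also gives
\[
 [N,L]=-4L+K\bigl(Q(B)-Q(B-2)\bigr)K^2=-4L+K(6B-2)(B-7)K^2 .
\]
For $\psi\in\cH_f$, put $w=K^2\psi$, $y=(B-7)w$, $w_1=(B+4)y$, and $w_2=(B-5)y$. Then
\[
 L\psi=(B-5)w_1=(B+4)w_2,\qquad(6B-2)y=\tfrac{28}9w_1+\tfrac{26}9w_2 .
\]
Applying \eqref{eq:Ez} with $z=5$ and $z=-4$ yields
\[
 \ip\psi{\cL[L]^*(N)\psi}=\re\ip{L\psi}{[N,L]\psi}
 \leq-14|w_1|_N^2+13|w_2|_N^2+C\bigl(\|w_1\|^2+\|w_2\|^2\bigr).
\]
Moreover, $|w_1|_N^2-|w_2|_N^2=18\re\ip{Ny}{(B-\frac12)y}=9\|By\|^2\geq0$. Using \eqref{eq:absorb} and $9y=w_1-w_2$, we get
\[
 \ip\psi{\cL[L]^*(N)\psi}\leq-\tfrac14\bigl(|w_1|_N^2+|w_2|_N^2\bigr)+C\|\psi\|^2\leq-C^{-1}|y|_N^2+C\|\psi\|^2 .
\]
Next, \eqref{eq:Ez} with $z=7$ gives
\[
 13|w|_N^2\leq2|\ip{a^\dagger y}{aw}|-\|y\|^2+49\|w\|^2\leq|y|_N^2+|w|_N^2+49\|w\|^2 .
\]
By \eqref{eq:absorb}, $|w|_N^2\leq|y|_N^2+C\|\psi\|^2$. Since $|w|_N^2=\ip\psi{N(N-1)\cdots(N-4)\psi}$, this proves \eqref{eq:intro-drift}.

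\emph{A second realization.} Let $\varphi$ be the vector \eqref{eq:dark} with $z=0$. Then $L\varphi=0$ entrywise, and $\sum_nn|\varphi_n|^2=\infty$. Let $L'$ be the closed operator given by the matrix $L$ on $\{u\in\cH:Lu\in\cH\}$. The self-adjoint operator $G'=-\frac12L'^*L'$ extends $G$, and $G'\varphi=L'\varphi=0$.

We use Davies' construction \cite{Davies,SHW}. It applies whenever $G'$ generates a contraction semigroup and $\|L'u\|^2+2\re\ip u{G'u}=0$ on the domain of $G'$. It yields a $C_0$-semigroup of completely positive contractions on $\cT_1$ whose generator $\mathcal A$ satisfies
\[
 \mathcal A\ketbra u{u'}=\ketbra{G'u}{u'}+\ketbra u{G'u'}+\ketbra{L'u}{L'u'}
\]
for $u,u'$ in that domain. Thus $\mathcal A$ extends $(\cL[L],\cT_f)$ and annihilates $\ketbra\varphi\varphi$.

As in \cite{Davies,SHW}, any lost trace can be reinjected. Fix a state $\rho_0$ and put $\widehat{\mathcal A}x=\mathcal Ax-\tr[\mathcal Ax]\rho_0$. With $\mathcal R=(\lambda-\mathcal A)^{-1}$ and $\lambda>0$, direct substitution gives
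\[
 (\lambda-\widehat{\mathcal A})^{-1}x=\mathcal Rx+\frac{\tr x-\lambda\tr[\mathcal Rx]}{\lambda\tr[\mathcal R\rho_0]}\,\mathcal R\rho_0 .
\]
So $\lambda(\lambda-\widehat{\mathcal A})^{-1}$ is completely positive and trace preserving. By the Hille--Yosida theorem, $\widehat{\mathcal A}$ generates a QMS. It agrees with $\mathcal A$ on $\cT_f$ and on $\ketbra\varphi\varphi$.
\end{proof}

\section{Multi-mode applications}\label{sec:multi}
We now let the modes be the vertices of a finite connected graph of maximal degree at most $\Delta\geq1$. For an integer $\ell\geq2$ and $\eta>0$, consider
\begin{equation}\label{eq:lattice}
 \cL=-i[H,\cdot]+\eta\sum_j\cL[a_j^\ell-\beta_j^\ell].
\end{equation}
The Hamiltonian is a sum of normally ordered monomials, each supported on a site or an edge. The non-diagonal monomials have degree at most $d_H$ and coefficients bounded by $\Lambda$. The diagonal ones are unrestricted. We also assume $|\beta_j|\leq\Lambda$. In this section, constants depend only on $\ell,\eta,\Delta,\Lambda$ and on their subscripts.

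\begin{thm}[Factorial tails]\label{thm:lattice}
Let $d_H\leq2\ell-1$, and put $r=\max\{d_H,\ell\}$ and $\sigma=(2\ell-r)/r\in(0,1]$. The closure of \eqref{eq:lattice} generates a QMS. There is $\theta>0$ such that, for all sites $v$, states $\rho$, times $t>0$, and $1<q<\ell$,
\begin{align*}
 \tr\bigl[2^{N_v}T_t(\rho)\bigr]&\leq\exp\bigl(C(1+t^{-1/(\ell-1)})\bigr),\\
 \tr\bigl[\theta^{N_v}(N_v!)^\sigma\,T_t(\rho)\bigr]&\leq\exp\bigl(C_q(1+t^{-1/(q-1)})\bigr).
\end{align*}
In particular, $\|T_t\|_{1\to W_{\max}^{k,1}}\leq C_k(1+t^{-k/(\ell-1)})$ for every $k>0$.
\end{thm}
\begin{proof}
For $b\in\mathbb C$ we have $\cL[a^\ell-b]=\cL[a^\ell]+\frac12[b(a^\dagger)^\ell-\bar ba^\ell,\cdot]$. We may therefore absorb the shifts into $H$, whose non-diagonal monomials then have degree at most $r$. For $0\leq\theta\leq1$, put
\[
 w_j=\max\{2,\theta j^\sigma\},\qquad f(n)=\prod_{j=1}^nw_j,\qquad g(n)=(n+1)^\ell f(n).
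\]
Let $W=\sum_i\alpha_if(N_i)$, where $\alpha_i$ is proportional to $(2\Delta)^{-\operatorname{dist}(v,i)}$ and $\sum_i\alpha_i=1$. Then $\alpha_v\geq\frac12$, and $\alpha_i\leq2\Delta\alpha_j$ for neighbors $i,j$.

Since $f(n-\ell)\leq f(n)/2$ for $n\geq\ell$, the loss terms satisfy
\[
 \cL[a^\ell]^*(f(N))\leq-\tfrac12N(N-1)\cdots(N-\ell+1)f(N)\leq-\tfrac14g(N)+C .
\]
Next, let $A$ be a non-diagonal monomial of $H$ with support $X\ni i$. It maps $\ket n$ to a multiple of $\ket{n+h}$ for a fixed shift $h$. For a nonzero transition, put $s=\max_{j\in X}n_j$ and $s'=\max_{j\in X}(n_j+h_j)$. Then $|s-s'|\leq r$, and
\begin{align*}
 \bigl|[A,f(N_i)]_{n+h,n}\bigr|&\leq C(s+1)^{r/2}f(\max\{s,s'\})
 \leq C(s+1)^{r/2}w_{s+r}^{r/2}\sqrt{f(s)f(s')}\\
 &\leq C\bigl((s+1)^{r/2-\ell}+\theta^{r/2}\bigr)\sqrt{g(s)g(s')} .
\end{align*}
The last step uses $\sigma r/2=\ell-r/2$. Since $r<2\ell$, this is at most $\varepsilon\sqrt{g(s)g(s')}+C_\varepsilon$ for any given $\varepsilon>0$ and all sufficiently small $\theta\geq0$. The Cauchy--Schwarz inequality gives
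\[
 |\ip\psi{[A,f(N_i)]\psi}|\leq\varepsilon\sum_{j\in X}\ip\psi{g(N_j)\psi}+C_\varepsilon\|\psi\|^2 .
\]
Each site meets a bounded number of such monomials, and neighboring $\alpha_i$ are comparable. Summing and fixing $\varepsilon$ small, we find
\[
 \cL^*(W)\leq-\frac\eta8\sum_j\alpha_jg(N_j)+C .
\]

On a fixed graph, $W$ dominates a multiple of every power of $S$. Theorem~\ref{thm:generation} and Lemma~\ref{lem:range} with $U=0$ therefore give generation by the closure. For $1<q<\ell$, the bound $\log f(n)\leq n\log(n+2)$ implies $g\geq C_q^{-1}f(\log f)^q$. If $\theta=0$, then $f(n)=2^n$ and the same holds for $q=\ell$. Convexity now gives $\cL^*(W)\leq-C_q^{-1}W(\log W)^q+C$.

Apply Lemma~\ref{lem:ode}(b), once with $\theta=0$ and once with small $\theta>0$, and use $f(N_v)\leq2W$ and $f(n)\geq\theta^n(n!)^\sigma$. The polynomial bound follows at each site as in Theorem~\ref{thm:exponential}, and then by averaging over the sites.
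\end{proof}

\begin{rmk}
If $d_H\leq\ell$, then $\sigma=1$ and the tails are Poissonian. This includes the Bose--Hubbard model with two-photon loss. The exponent $\sigma=1$ is optimal, since for $H=0$ the coherent state with amplitudes $\beta_j$ is stationary.

At degree $2\ell$, even stability of the first moment can fail. Take one mode with $\eta=1$, $\beta=0$, and $H=i\lambda((a^\dagger)^{2\ell}-a^{2\ell})$ with $\lambda>\frac14$. Then $\cL^*(N)$ has expectation $\ell(4\lambda-1)b^{2\ell}$ in the coherent state of real amplitude $b$.
\end{rmk}

\section{Conclusion}\label{sec:conclusion}
One moment inequality suffices to construct a regularizing QMS and to characterize it among all realizations. The number $d-2$ decides whether the formal Lindbladian has a generating closure and whether one order implies all orders. In one mode, these ranges are exact.

Some questions remain. For several modes and $k<1$, the weight $M_{v,k}$ is not regular. Theorems~\ref{thm:generation} and~\ref{thm:regularization} cover this case, but we have not proved Theorems~\ref{thm:core} and~\ref{thm:exponential} for it. Our core statements concern the trace norm, whereas the two-order hypothesis of \cite[Thm.~3.7]{CGM} also gives a core in $W_v^{k,1}$. It would also be of interest to use the tails of Theorem~\ref{thm:lattice} in the locality argument of \cite{LM}.

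\appendix
\section{Generation from one inequality}\label{appx:generation}
We prove Theorem~\ref{thm:generation}. Existence follows from compactness. Uniqueness rests on the next lemma, which shows that weak damping changes a stable QMS only slightly, however high the degree of the damping.

\begin{lem}[Damping estimate]\label{lem:damping}
Let $M$ be a weight, and let $(T_t)_{t\geq0}$ be any QMS with $\tr[MT_t(\rho)]\leq e^{\omega't}\tr[M\rho]$ on states, where $\omega'\geq0$. Choose an integer $p$ such that $M^{-p}S^D$ is bounded. For $s,\varepsilon,\tau>0$, put
\[
 h_s=\prod_{i=1}^p\frac{is}{is+M},\qquad Z=e^{-\tau\varepsilon S^D},\qquad\mathcal F_\tau(x)=ZT_\tau(x)Z .
\]
Then $h_sS^D$ is bounded. For every pure state $\rho\in\cT_f$, every $K\in\mathbb N$, and $t=K\tau$,
\begin{equation}\label{eq:damping}
 \|T_t(\rho)-\mathcal F_\tau^K(\rho)\|_1^2\leq8\Bigl(3\cdot2^pe^{\omega't}\,\frac{\tr[M\rho]}s+t\varepsilon\|h_sS^D\|_\infty\Bigr).
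\end{equation}
\end{lem}
\begin{proof}
Throughout this proof, $i$ is an integer index. Boundedness of $h_sS^D$ follows from $h_s\leq p!\,s^pM^{-p}$. Put $g_i=M/(is+M)$. Partial fractions give
\begin{equation}\label{eq:partial}
 h_s=\1-\sum_{i=1}^pc_ig_i,\qquad c_i=(-1)^{i-1}\binom pi,\qquad\sum_i|c_i|\leq2^p .
\end{equation}

\emph{Positive defects.} Let $V:\cH\to\cH\otimes\mathcal K$ be a Stinespring isometry of $T_\tau$. Operators on $\cH$ act as the identity on all copies of $\mathcal K$. The spectral theorem gives the quadratic $K$-functional formula
\[
 \ip\psi{g_i\psi}=\inf_\phi\Bigl(\|\psi-\phi\|^2+\frac1{is}\|M^{1/2}\phi\|^2\Bigr),
\]
on $\cH$ and on $\cH\otimes\mathcal K$. By hypothesis, $\|M^{1/2}V\phi\|^2\leq e^{\omega'\tau}\|M^{1/2}\phi\|^2$. Using $V\phi$ as a trial vector for $V\psi$ shows that
\[
 Q_i\coloneqq e^{\omega'\tau}g_i-V^\dagger g_iV\geq0 .
\]

\emph{Two trajectories.} Write $\rho=\ketbra\psi\psi$. Define vectors in $\cH\otimes\mathcal K^{\otimes n}$ by $u_0=v_0=\psi$, $u_{n+1}=Vu_n$, and $v_{n+1}=ZVv_n$. They have norm at most one, and their reduced operators on $\cH$ are $T_{n\tau}(\rho)$ and $\mathcal F_\tau^n(\rho)$. Since $Zg_iZ\leq g_i$, both $w=u$ and $w=v$ satisfy
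\[
 \ip{w_{n+1}}{g_iw_{n+1}}\leq e^{\omega'\tau}\ip{w_n}{g_iw_n}-\ip{w_n}{Q_iw_n}.
\]
Put $E=\tr[M\rho]/s$, so that $\ip\psi{g_i\psi}\leq E$. Iteration gives
\begin{equation}\label{eq:energy}
 \ip{w_n}{g_iw_n}\leq e^{\omega'n\tau}E,\qquad\sum_{n<K}\ip{w_n}{Q_iw_n}\leq e^{\omega't}E .
\end{equation}

\emph{Their overlap.} Let $o_n=\ip{u_n}{h_sv_n}$. We have $\|h_s(Z-\1)\|_\infty\leq\tau\varepsilon\|h_sS^D\|_\infty$. By \eqref{eq:partial},
\[
 V^\dagger h_sV-h_s=\sum_ic_i\bigl(Q_i-(e^{\omega'\tau}-1)g_i\bigr).
\]
Therefore
\[
 |o_{n+1}-o_n|\leq\sum_i|c_i|\Bigl(|\ip{u_n}{Q_iv_n}|+(e^{\omega'\tau}-1)|\ip{u_n}{g_iv_n}|\Bigr)+\tau\varepsilon\|h_sS^D\|_\infty .
\]
Sum over $n<K$, apply the Cauchy--Schwarz inequality to the positive operators $Q_i$ and $g_i$, and use \eqref{eq:energy}. This gives
\[
 |o_K-o_0|\leq2^p(2e^{\omega't}-1)E+t\varepsilon\|h_sS^D\|_\infty .
\]
In the same way, $|o_0-1|\leq2^pE$ and $|o_K-\ip{u_K}{v_K}|\leq2^pe^{\omega't}E$. So $|1-\ip{u_K}{v_K}|$ is at most the bracket in \eqref{eq:damping}. The left side of \eqref{eq:damping} is at most $4\|u_K-v_K\|^2\leq8|1-\ip{u_K}{v_K}|$.
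\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
\emph{Existence.} By \eqref{eq:cutoff} with $f=M$,
\begin{equation}\label{eq:cutoff-moment}
 \tr[MT_t^R(\rho)]\leq e^{\omega t}\tr[M\rho]\qquad\text{for all states }\rho .
\end{equation}
For $x\in\cT_f$ and large $R$, we have $\cL_R^0x=\cL x$, and hence
\begin{equation}\label{eq:integral}
 T_t^Rx=x+\int_0^tT_u^R\cL x\,du .
\end{equation}
For a state $\rho\in\cT_f$, the orbits $t\mapsto T_t^R(\rho)$ are thus uniformly Lipschitz. By \eqref{eq:cutoff-moment}, they stay in a compact set on bounded time intervals. Countably many such states span $\cT_f$. The Arzel\`a--Ascoli theorem, a diagonal argument, and contractivity now show the following: every sequence $R\to\infty$ has a subsequence along which $T_t^Rx$ converges for all $x\in\cT_1$, locally uniformly in $t$.

The limit $(T_t)_{t\geq0}$ is a $C_0$-semigroup of completely positive contractions. By \eqref{eq:integral}, its generator extends $(\cL,\cT_f)$. It inherits \eqref{eq:cutoff-moment} by lower semicontinuity.

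\emph{Trace preservation.} Let $m_R=\inf\{M(n):S(n)>R\}$, so that $m_R\to\infty$. Apply \eqref{eq:cutoff} to $f=M-m_R$ and integrate, using \eqref{eq:cutoff-moment}. For a state $\rho\in\cT_f$ and large $R$, this gives
\[
 m_R\bigl(1-\tr T_t^R(\rho)\bigr)\leq e^{\omega t}\tr[M\rho].
\]
Hence $T_t$ preserves the trace, and it is an $M$-stable realization.

\emph{Uniqueness.} Let $(T_t)_{t\geq0}$ now be any $M$-stable realization. Fix $\varepsilon>0$, and put $U=\varepsilon S^D$ and $W=S^{D+1}$. The row-sum bound gives $\cL^*(W)\leq CS^{D/2}W\leq2UW+C_\varepsilon$. By Lemma~\ref{lem:range}, $(1-\cL^U)\cT_f$ is dense. The contractions $\mathcal F_\tau$ of Lemma~\ref{lem:damping} satisfy $\mathcal F_0=\mathrm{id}$ and
\[
 \frac{\mathcal F_\tau x-x}\tau=Z\,\frac{T_\tau x-x}\tau\,Z+\frac{ZxZ-x}\tau\longrightarrow\cL^Ux
 \qquad(\tau\downarrow0,\ x\in\cT_f).
\]
These are the hypotheses of Chernoff's product formula \cite[Thm.~III.5.2]{EN}. It states that the closure of $(\cL^U,\cT_f)$ generates a semigroup $T_t^{(\varepsilon)}$, and that $\mathcal F_{t/K}^K\to T_t^{(\varepsilon)}$ strongly as $K\to\infty$. This semigroup depends only on $(\cL,\cT_f)$, $D$, and $\varepsilon$.

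In \eqref{eq:damping}, let first $K\to\infty$, then $\varepsilon\to0$, and then $s\to\infty$. We obtain $T_t(\rho)=\lim_{\varepsilon\to0}T_t^{(\varepsilon)}(\rho)$ for all pure states $\rho\in\cT_f$. These span a dense subspace, so $T_t$ is unique. All subsequential limits of $T_t^R$ therefore agree, which proves (i).

\emph{The weighted space.} The norm bound in (ii) follows from \eqref{eq:cutoff-moment} and \eqref{eq:RD}. For $0\leq\rho\in\cW_M$, put $z_t=M^{1/2}T_t(\rho)M^{1/2}$. As $t\downarrow0$, we have $\Pi_Rz_t\to\Pi_Rz_0$ for each $R$, and $\limsup\tr z_t\leq\tr z_0$. Hence $\limsup\tr[(\1-P_R)z_t]\leq\tr[(\1-P_R)z_0]$. By \eqref{eq:gentle}, $z_t\to z_0$ in trace norm. Positive elements span $\cW_M$, so the restricted semigroup is strongly continuous.
\end{proof}

\section{The chain rule}\label{appx:chain}
\begin{proof}[Proof of Lemma~\ref{lem:chain}]
For diagonal $f$, the entries of $\cL^*(f)$ are
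\begin{equation}\label{eq:entries}
 \cL^*(f)_{nn'}=iH_{nn'}\bigl(f(n')-f(n)\bigr)
 +\sum_{j,n''}\overline{(L_j)_{n''n}}\,(L_j)_{n''n'}\Bigl(f(n'')-\frac{f(n)+f(n')}2\Bigr).
\end{equation}
Only indices $n',n''$ within distance $D$ of $n$ contribute. For these, the values $u=M(n)$, $u'=M(n')$, and $u''=M(n'')$ differ by $O(S(n)^{k-1})$. The off-diagonal entries of $L_j$ are $O(S(n)^{d/2})$.

For $n'=n$, the Hamiltonian term and the term $n''=n$ vanish. This gives $|\cL^*(M)_{nn}|\leq CS(n)^{k+d-1}$. The matrix $A=\Phi-\cL^*(M)$ is positive, and $\Phi\leq\omega M$ implies $A_{nn}\leq CS(n)^{k+d-1}$. Hence
\begin{equation}\label{eq:offdiag}
 |\cL^*(M)_{nn'}|=|A_{nn'}|\leq\sqrt{A_{nn}A_{n'n'}}\leq CS(n)^{k+d-1},\qquad n\neq n' .
\end{equation}

In terms of divided differences, Newton's formula reads
\[
 F(u'')-\frac{F(u)+F(u')}2=F[u,u']\Bigl(u''-\frac{u+u'}2\Bigr)+F[u,u',u''](u''-u)(u''-u').
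\]
Put $E=\cL^*(F(M))-F'(M)^{1/2}\cL^*(M)F'(M)^{1/2}$. By \eqref{eq:entries},
\begin{align*}
 E_{nn'}={}&\Bigl(F[u,u']-\sqrt{F'(u)F'(u')}\Bigr)\cL^*(M)_{nn'}\\
 &+\sum_{j,n''}\overline{(L_j)_{n''n}}\,(L_j)_{n''n'}\,F[u,u',u''](u''-u)(u''-u').
\end{align*}
Both $F[u,u']$ and $\sqrt{F'(u)F'(u')}$ lie between the extreme values of $F'$ on the interval with endpoints $u,u'$. Their difference is thus at most $F_2(n)|u-u'|$ in modulus, and it vanishes for $n=n'$. In the second line, only $n''\notin\{n,n'\}$ contributes, and $|F[u,u',u'']|\leq F_2(n)/2$.

Together with \eqref{eq:offdiag}, this gives $|E_{nn'}|\leq CF_2(n)S(n)^{2k+d-2}$. The row-sum bound yields $E\leq CF_2S^{2k+d-2}$. Since $F'(M)^{1/2}\cL^*(M)F'(M)^{1/2}\leq F'(M)\Phi$, the lemma follows.
\end{proof}

\end{document}
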